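\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,epigraph}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\makeatletter\@addtoreset{paragraph}{section}\makeatother
\renewcommand{\theparagraph}{\Alph{paragraph}.}

\def\CC{\mathbb{C}}\def\DD{\mathbb{D}}\def\EE{\mathbb{E}}
\def\GG{\mathbb{G}}\def\RR{\mathbb{R}}
\def\hen{\mathfrak{h}}\def\kk{\mathbf{k}}
\def\Cc{\mathcal{C}}\def\Hc{\mathcal{H}}\def\Lc{\mathcal{L}}
\def\Nc{\mathcal{N}}\def\Sc{\mathcal{S}}
\def\bl{{\mathbf{l}}}\def\bm{{\mathbf{m}}}
\def\bn{{\mathbf{n}}}\def\bq{{\mathbf{q}}}
\def\tl{{\tilde{\mathbf{l}}}}\def\tm{{\tilde{\mathbf{m}}}}
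\def\tn{{\tilde{\mathbf{n}}}}
\def\on{\operatorname}
\def\hW{{W\backslash\hen}}
\def\Id{\on{Id}}\def\MBS{\on{MBS}}\def\MD{\on{MD}}
\def\Perv{\on{Perv}}\def\Rep{\on{Rep}}\def\St{\on{St}}
\def\sgn{{\on{sgn}}}\def\reg{{\on{reg}}}
\def\lra{\longrightarrow}
\def\pf{\noindent{\sl Proof:} }

\title{Partial Verdier duality and perverse sheaves on $\hW$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setlength{\epigraphwidth}{0.55\textwidth}
\epigraph{Alles ist einfacher, als man denken kann,\\
zugleich verschr\"ankter, als zu begreifen ist.}
{Goethe, {\em Maximen und Reflexionen}}

\begin{abstract}
For a finite reflection group $W$, a theorem of Kapranov and Schechtman
identifies perverse sheaves on $\hW$ with mixed Bruhat sheaves. We give a short
proof, in which both the equivalence and its inverse are explicit cellular
complexes. Compatibility with Verdier duality comes from regrouping a direct
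sum, constructibility from the convexity of open stars, and perversity from a
count of degrees. The proof works over any field and uses no earlier results on
perverse sheaves.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction}

\paragraph{} Let $W$ be a finite reflection group in a Euclidean space
$\hen_\RR$ with complexification $\hen$. The mirrors of $W$ define a complex
stratification $\Sc^{(0)}$ of $\hW$. They also define a finer decomposition
into real cells $U_\bm$, which record the positions of the imaginary and the
real part of a point. Kapranov and Schechtman \cite{KS-bruhat} discovered that
an $\Sc^{(0)}$-constructible perverse sheaf amounts to a {\em mixed Bruhat
sheaf}: a system of vector spaces $E(\bm)$ which is a cosheaf in the imaginary
direction and a sheaf in the real one.

\vskip .2cm

The goal of this note is a short direct proof of their result, Theorem
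\ref{thm:main} below. We prove it in full: for all $W$, over all fields, and
with the statements about duality and about the open stratum.

\paragraph{} The original proof rests on a purity statement
\cite[Prop.~4.1]{KS-bruhat}, which says that the cohomology of a perverse sheaf
with supports in an ``imaginary stratum'' lives in one degree. This is deduced,
by passing to $\hen$, from the theory of perverse sheaves on real arrangements
\cite{KS-arr}. Constructibility is obtained through the intermediate
Fox-Neuwirth-Fuchs stratification, and duality through double complexes in the
derived category, as in \cite{KS-arr-II}.

\vskip .2cm

The work closest to ours is that of Dyckerhoff, Heine, Schneider and Tolmachov
\cite{DHST}. Using lax descent for stable $\infty$-categories, they construct a
{\em foliated Verdier duality}, which turns sheaves into mixed sheaf-cosheaf
objects at the derived level. In \cite[Ex.~5.9]{DHST} they recover the mixed
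Bruhat description from their Theorem 3.23 together with the purity statement
of \cite{KS-bruhat}, which remains an input.

\paragraph{} Our proof needs neither lax descent nor intermediate
stratifications, and it yields purity in a few lines. Call a {\em mixed
diagram} what is left of a mixed Bruhat sheaf when the invertibility axiom is
dropped. Let $\St(\bm)$ be the set of cells reached from $U_\bm$ by slightly
moving the imaginary part, and let $a(\bn)$ be the imaginary dimension of
$U_\bn$. For a mixed diagram $E$ and a cellular sheaf $F$ we form the complexes
\[
\GG(E)(\bm)=\bigoplus_{\bn\in\St(\bm)}E(\bn)[a(\bn)],\qquad
\EE(F)(\bm)=\bigoplus_{\bn\in\St(\bm)}F(\bn)[-a(\bn)].
\]
The first is a complex of cellular sheaves, the second a complex of mixed
diagrams. The argument consists of three observations.
\begin{itemize}
\item[(1)] We have $\EE\GG\simeq\Id$, and the cellular formula for the twisted
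Verdier dual reads, term by term, $F^\tau=\GG(\EE(F)^\tau)$. So $\GG$ and $\EE$
are inverse derived equivalences which respect duality.

\item[(2)] Under these equivalences the invertibility axiom corresponds to
$\Sc^{(0)}$-constructibility. The reason is that an inclusion of nonempty open
convex sets induces an isomorphism on $H^\bullet_c$.

\item[(3)] The number $a(\bn)$ is at most the complex dimension of the stratum
containing $U_\bn$, with equality somewhere on each stratum. Together with
duality, this matches perverse sheaves with diagrams placed in degree $0$.
\end{itemize}
The results we quote are two textbook properties of reflection groups and the
general facts on cell complexes stated in the Appendix.

\paragraph{} Several ingredients are borrowed. The complex $\GG(E)$ is the
Cousin complex of \cite{KS-bruhat}, written on stalks, and the identity in (1)
is a chain-level form of the duality computation in
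\cite{KS-arr-II,KS-bruhat}. The idea of treating the correspondence as a partial
Verdier duality of derived categories is that of \cite{DHST}; our Corollary
\ref{cor:derived} is an elementary counterpart of their duality in this
example. For arrangements, complexes similar to $\EE(F)(\bm)$ express
hyperbolic stalks through ordinary ones in \cite[\S 1]{FKS}. The inequality in
(3) is the familiar bound on the dimension of a totally real subset of a complex
manifold, which also lies behind the purity in \cite[Prop.~4.9]{KS-arr}. What we
add is the strict model $\EE$, on which the relations of a mixed diagram hold
before passing to cohomology, and the resulting direct proofs of (1)--(3).

\paragraph{} Section \ref{sec:cells} contains the combinatorics of the cells,
and Section \ref{sec:statement} the statement of the theorem. Observation (1)
is proved in Section \ref{sec:duality}. In Section \ref{sec:perverse} we prove
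(2) and (3) and identify the local system on the open stratum.


\section{The 2-sided Coxeter complex and its horizontal stars}\label{sec:cells}

\paragraph{Notation.} Throughout the paper:

\vskip .2cm

$\kk$ is an arbitrary field. All $\kk$-vector spaces in our diagrams are
finite-dimensional.

\vskip .2cm

$\hen_\RR$ is a Euclidean space of dimension $r$, and $W$ is a finite reflection
group in it, with set of mirrors $\Hc$. We allow $W$ to have nonzero fixed
vectors.

\vskip .2cm

$X=\hW$, where $\hen=\hen_\RR\otimes\CC$, and $p:\hen\to X$ is the projection.

\vskip .2cm

$\Cc$ is the set of relatively open faces of $\Hc$, with $A\leq C$ meaning
$A\subset\overline C$. Faces of dimension $r$ are called chambers.

\vskip .2cm

$O_A=\bigcup_{C\geq A}C$ is the open star of $A$. It is the intersection of the
open half-spaces which contain $A$ and are bounded by mirrors, so it is open and
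convex.

\vskip .2cm

$\Hc_{A,B}$ is the set of mirrors containing both faces $A$ and $B$, and
$W_{A,B}$ is the stabilizer of $(A,B)$.

\vskip .2cm

We use the following properties of any finite reflection group, see
\cite[Ch.~V, \S 3]{bourbaki} or \cite[\S 1.12]{humphreys}.
\begin{itemize}
\item[(R1)] A closed chamber meets every orbit exactly once. It is the product
of a simplicial cone and the intersection of all the mirrors.
\item[(R2)] The pointwise stabilizer of a subset is generated by the reflections
it contains.
\end{itemize}
From (R1) we get:
\begin{equation}\label{eq:rigid}
\text{if $A\leq C$ and $wA\leq C$, then $w$ fixes $A$ pointwise.}
\end{equation}
So, by (R2), $W_{A,B}$ is a reflection group with set of mirrors $\Hc_{A,B}$.
It also follows that the faces can be oriented $W$-invariantly. We fix such
orientations and denote by $[C:A]$ the incidence number, equal to $\pm1$ if
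$A\leq C$ has codimension $1$ and to $0$ otherwise.

\paragraph{Horizontal stars.} The two-sided Coxeter complex \cite{petersen} is
the set of orbits $\Xi=W\backslash(\Cc\times\Cc)$. It has three partial orders:
for $A\leq C$ and $B\leq D$ one puts
\[
W(A,B)\leq W(C,D),\qquad W(A,B)\leq' W(C,B),\qquad W(A,B)\leq'' W(A,D).
\]
We call $\leq'$ {\em horizontal} and $\leq''$ {\em vertical}. The
{\em horizontal star} of $\bm\in\Xi$ is
\[
\St(\bm)=\{\bn\in\Xi\mid \bn\geq'\bm\}.
\]

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(a)] For given $C,D$, the map $(A,B)\mapsto W(A,B)$ identifies
$\{A\leq C\}\times\{B\leq D\}$ with $\{\bm\leq W(C,D)\}$, together with the
three orders.
\item[(b)] For given $A,B$, the map $C\mapsto W(C,B)$ identifies
$W_{A,B}\backslash\{C\geq A\}$ with $\St(W(A,B))$.
\end{enumerate}
\end{lem}

\pf Translating by $W$, we can lift an inequality in $\Xi$ to $\Cc\times\Cc$
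with a prescribed representative of either side. So both maps are surjective.
The first is injective by \eqref{eq:rigid}, and the same lifting shows that its
inverse preserves the orders. If $w(C,B)=(C',B)$ with $C,C'\geq A$, then $A$
and $wA$ are both $\leq C'$, so $w\in W_{A,B}$ by \eqref{eq:rigid}. \qed

\vskip .2cm

For $\bm=W(A,B)$ and $\bn=W(C,B)$ with $A\leq C$ we put
\[
a(\bm)=\dim A,\qquad [\bn:\bm]=[C:A],\qquad
[\bm,\bn]=\{\bq\mid\bm\leq'\bq\leq'\bn\}.
\]
By (a), the incidence number is well defined, and the interval $[\bm,\bn]$ is
a copy of the interval between $A$ and $C$ in $\Cc$. Also by (a), every
inequality factors uniquely into a horizontal one followed by a vertical one.
So for any $\bm\leq\tm$ we can define a map
\[
\rho:\St(\tm)\lra\St(\bm)\quad\text{by the condition}\quad
\bm\leq'\rho(\tn)\leq''\tn.
\]
In terms of representatives $(A,B)\leq(\tilde A,\tilde B)$ it sends
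$W(C,\tilde B)$ to $W(C,B)$. The maps $\rho$ are therefore transitive and
preserve $a$. If $\bm\leq'\tm$, then $\rho$ is the inclusion; if
$\bm\leq''\tm$, then $\rho(\tm)=\bm$. Finally, for $\tn\leq'\tl$ in $\St(\tm)$,
\begin{equation}\label{eq:interval}
\rho:[\tn,\tl]\lra[\rho\tn,\rho\tl]\quad
\text{is an isomorphism preserving incidence numbers,}
\end{equation}
since both sides are copies of the same interval in $\Cc$.

\paragraph{Cells and strata.} For $\bm=W(A,B)$ put $U_\bm=p(iA+B)$. By (R1),
applied to the real and imaginary parts, $p$ is injective on
$i\overline A+\overline B$. The $U_\bm$ make $X$ a quasi-regular cellular space
(see the Appendix) with poset of cells $(\Xi,\leq)$. Indeed, take a
$W$-invariant convex polytope $P\subset\hen_\RR$ with $0$ in its interior, and
subdivide it by the mirrors. Closed cells of $P\times P$ inject into
$W\backslash(P\times P)$, so this quotient is a finite regular CW-complex.
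Radial rescaling in each factor identifies $X$ with the complement of the
subcomplex $W\backslash\partial(P\times P)$.

\vskip .2cm

A {\em flat} is an intersection $L$ of some mirrors. Remove from its
complexification all the complexified mirrors which do not contain it, and apply
$p$. The resulting connected varieties, of complex dimension $\dim L$, are the
strata of $\Sc^{(0)}$. The open one is denoted $X^\reg=W\backslash\hen^\reg$.

A point of $iA+B$ lies on the complexification of a mirror $H$ exactly when
$H\in\Hc_{A,B}$. So $U_\bm$ lies in the stratum of the flat
$L_{A,B}=\bigcap_{H\in\Hc_{A,B}}H$. We write $s(\bm)=\dim L_{A,B}$. Following
\cite{KS-bruhat}, an inequality is called {\em anodyne} if its two cells belong
to one stratum.

\begin{lem}\label{lem:strata}
\begin{enumerate}
\item[(a)] We have $a(\bm)\leq s(\bm)$, and every stratum contains a cell for
which equality holds.
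\item[(b)] Let $(A,B)\leq(\tilde A,\tilde B)$. The inequality
$W(A,B)\leq W(\tilde A,\tilde B)$ is anodyne if and only if
$\Hc_{A,B}=\Hc_{\tilde A,\tilde B}$. In this case its horizontal and vertical
factors are anodyne.
\item[(c)] If $\bm\leq''\tm$ is anodyne, then $\rho:\St(\tm)\to\St(\bm)$ is
bijective, and each inequality $\rho(\tn)\leq''\tn$ is anodyne.
\end{enumerate}
\end{lem}

\pf (a) We have $A\subset L_{A,B}$. If $A$ is a face open in a flat $L$, then
$L_{A,A}=L$.

(b) The flats $L_{A,B}\subset L_{\tilde A,\tilde B}$ give the same stratum only
if they have the same dimension, i.e., coincide. The set $\Hc_{A,B}$ consists of
all mirrors containing $L_{A,B}$, whence the criterion. The last claim follows
from $\Hc_{A,B}\supset\Hc_{\tilde A,B}\supset\Hc_{\tilde A,\tilde B}$.

(c) Write $\bm=W(A,B)$ and $\tm=W(A,\tilde B)$ with $B\leq\tilde B$. Then
$\Hc_{A,B}=\Hc_{A,\tilde B}$, so $W_{A,B}=W_{A,\tilde B}$, and $\rho$ is
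bijective by Lemma \ref{lem:local}(b). Keeping only the mirrors which contain a
given $C\geq A$, we get $\Hc_{C,B}=\Hc_{C,\tilde B}$. \qed


\section{Main result: the theorem of Kapranov and Schechtman}
\label{sec:statement}

\paragraph{Mixed diagrams and mixed Bruhat sheaves.} We split the definition of
\cite{KS-bruhat} into two steps.

\begin{Defi}
A {\em mixed diagram} $E$ consists of vector spaces $E(\bm)$, $\bm\in\Xi$, and
linear maps
\[
\partial'_{\bn,\bm}:E(\bn)\to E(\bm)\ \text{ for }\bm\leq'\bn,\qquad
\partial''_{\tm,\bm}:E(\bm)\to E(\tm)\ \text{ for }\bm\leq''\tm,
\]
subject to two axioms.
\begin{itemize}
\item[(MBS1)] Each of the systems $\partial'$, $\partial''$ is functorial.
\item[(MBS2)] Whenever $\bn\geq'\bm\leq''\tm$, we have
\[
\partial''_{\tm,\bm}\,\partial'_{\bn,\bm}
=\sum_{\tn:\ \bn\leq''\tn\geq'\tm}\partial'_{\tn,\tm}\,\partial''_{\tn,\bn}.
\]
\end{itemize}
It is a {\em mixed Bruhat sheaf} if, in addition,
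\begin{itemize}
\item[(MBS3)] the maps $\partial'$, $\partial''$ attached to anodyne
inequalities are invertible.
\end{itemize}
\end{Defi}

Note that the sum in (MBS2) runs over the fiber of $\rho:\St(\tm)\to\St(\bm)$
above $\bn$. Mixed diagrams are representations of a quiver with relations, so
they form an abelian category $\MD$. Let $\MBS\subset\MD$ be the full
subcategory of mixed Bruhat sheaves.

\vskip .2cm

For $\bm=W(A,B)$ put $\bm^\tau=W(B,A)$. The dual of $E$ is the diagram with
$E^\tau(\bm)=E(\bm^\tau)^*$, whose maps $\partial'$ and $\partial''$ are the
transposes of, respectively, the maps $\partial''$ and $\partial'$ of $E$. This
operation preserves each of the three axioms.

\vskip .2cm

Let $E\in\MBS$. Between cells of $X^\reg$ all inequalities are anodyne. There
the maps $\partial'$, $\partial''$ are invertible and, by Lemma
\ref{lem:strata}(c), the sum in (MBS2) has one term. So $(\partial')^{-1}$ and
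$\partial''$ commute, and are the horizontal and vertical generalization maps of
a local system $\Lc_E$ on $X^\reg$ with stalks $E(\bm)$.

\paragraph{Perverse sheaves and the statement.} By Proposition
\ref{prop:cellular}(a), we may view $D^b\Rep(\Xi)$ as the full subcategory of the
derived category of sheaves on $X$ formed by bounded complexes with cellular
cohomology. It contains all $\Sc^{(0)}$-constructible complexes. The map
$x+iy\mapsto y+ix$ induces an involution $\tau$ of $X$, which takes $U_\bm$ to
$U_{\bm^\tau}$ and preserves each stratum. The {\em twisted Verdier dual} of $F$
is $F^\tau=\DD(\tau^*F)$. By biduality, $(F^\tau)^\tau\simeq F$.

The support condition $\dim_\CC\on{Supp}H^q(F)\leq -q$ for an
$\Sc^{(0)}$-constructible complex $F$ says that
\begin{equation}\label{eq:support}
H^q(F)(\bm)=0\quad\text{whenever}\quad q>-s(\bm).
\end{equation}
Such an $F$ is {\em perverse} if \eqref{eq:support} holds for $F$ and $\DD F$ or,
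equivalently, for $F$ and $F^\tau$. Let $\Perv(\hW)$ be the category of these
complexes. Let $\Lc_\sgn$ be the rank $1$ local system on $X^\reg$ associated
with the covering $\hen^\reg\to X^\reg$ and the sign character of $W$.

\begin{thm}[{\cite[Thm.~2.6]{KS-bruhat}}]\label{thm:main}
\begin{enumerate}
\item[(a)] There is an equivalence $\GG:\MBS\to\Perv(\hW)$ with a natural
isomorphism $\GG(E^\tau)\simeq\GG(E)^\tau$.
\item[(b)] For $E\in\MBS$ we have
$\GG(E)|_{X^\reg}\simeq\Lc_E\otimes\Lc_\sgn[r]$.
\end{enumerate}
\end{thm}


\section{The two halves of Verdier duality}\label{sec:duality}

In this section the stratification $\Sc^{(0)}$ and the axiom (MBS3) play no
role.

\paragraph{Signs.} Let $T$ be an exact functor from an abelian category to
bounded complexes over another one. We extend it to bounded complexes $K$ by
giving $\bigoplus T^j(K^q)$ the differential $d_T+(-1)^jT(d_K)$. We use the same
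rule for contravariant $T$; in particular, the dual of a complex carries the
transposed differential, with no sign. This extension respects composition of
functors and descends to derived categories. A natural isomorphism or
quasi-isomorphism between two such functors extends to complexes, so it is
enough to construct it on objects placed in degree $0$.

\paragraph{From a mixed diagram to a complex of sheaves.} For $E\in\MD$ put
\begin{equation}\label{eq:G}
\GG(E)(\bm)=\bigoplus_{\bn\in\St(\bm)}E(\bn),\qquad
(de)_\bn=\sum_{\bl\geq'\bn}[\bl:\bn]\,\partial'_{\bl,\bn}\,e_\bl,
\end{equation}
with $E(\bn)$ in degree $-a(\bn)$. We have $d^2=0$ by (MBS1) and the usual
relation between incidence numbers. For $\bm\leq\tm$ define
\[
\gamma:\GG(E)(\bm)\lra\GG(E)(\tm),\qquad
(\gamma e)_\tn=\partial''_{\tn,\rho\tn}\,e_{\rho\tn}.
\]
If $\bm\leq'\tm$, this is the projection onto a part of the summands. The maps
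$\gamma$ are transitive because the $\rho$ and the $\partial''$ are. They commute
with $d$: writing $\bn=\rho\tn$ and using (MBS2) and \eqref{eq:interval}, we find
\[
(\gamma de)_\tn
=\sum_{\bl\geq'\bn}[\bl:\bn]\,\partial''_{\tn,\bn}\partial'_{\bl,\bn}\,e_\bl
=\sum_{\tl\geq'\tn}[\tl:\tn]\,\partial'_{\tl,\tn}\partial''_{\tl,\rho\tl}\,
e_{\rho\tl}
=(d\gamma e)_\tn.
\]
So $\GG(E)$ is a complex of cellular sheaves on $X$.

\paragraph{From a sheaf to a complex of mixed diagrams.} Let $F\in\Rep(\Xi)$
have generalization maps $\gamma_{\bn,\bl}:F(\bn)\to F(\bl)$. Put
\begin{equation}\label{eq:E}
\EE(F)(\bm)=\bigoplus_{\bn\in\St(\bm)}F(\bn),\qquad
(df)_\bl=\sum_{\bn\in[\bm,\bl]}[\bl:\bn]\,\gamma_{\bn,\bl}\,f_\bn,
\end{equation}
with $F(\bn)$ in degree $+a(\bn)$. For $\bm\leq'\bn$ the subset
$\St(\bn)\subset\St(\bm)$ is closed under going up, so $\EE(F)(\bn)$ is a
subcomplex of $\EE(F)(\bm)$. Let $\partial'_{\bn,\bm}$ be its inclusion. For
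$\bm\leq''\tm$ define
\[
\partial''_{\tm,\bm}:\EE(F)(\bm)\lra\EE(F)(\tm),\qquad
(\partial''f)_\tl=\gamma_{\rho\tl,\tl}\,f_{\rho\tl}.
\]
This commutes with $d$, because $\rho$ identifies $[\tm,\tl]$ with
$[\bm,\rho\tl]$ by \eqref{eq:interval}.

The axiom (MBS1) is clear. To check (MBS2), apply both sides to
$f\in\EE(F)(\bn)$ and take the component at $\tl\in\St(\tm)$. On the left we get
$\gamma_{\rho\tl,\tl}f_{\rho\tl}$ if $\bn\in[\bm,\rho\tl]$, and $0$ otherwise.
On the right we get this vector once for each $\tn\in[\tm,\tl]$ with
$\rho\tn=\bn$. The results agree, again by \eqref{eq:interval}. So $\EE(F)$ is a
complex of mixed diagrams.

\vskip .2cm

Both constructions are exact, and give triangulated functors
\[
\GG:D^b(\MD)\lra D^b\Rep(\Xi),\qquad \EE:D^b\Rep(\Xi)\lra D^b(\MD).
\]
Geometrically, for $\bm=W(A,B)$ and $x\in B$, the complex $\EE(F)(\bm)$ consists
of the compactly supported cellular cochains of $F$ on the slice $p(iO_A+x)$.

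\begin{ex}
In type $A_1$ we have $X=\CC$ and $p(z)=z^2$. Name the five cells after the
points $0,\pm1,\pm i$ which they contain. Then $\St(0)=\{0,-1\}$ and
$\St(1)=\{1,i,-i\}$; the slices are the ray $\RR_{\leq0}$ and a parabola around
it. Thus $\EE(F)(0)=\on{Cone}\{F(0)\to F(-1)\}[-1]$ is the complex of vanishing
cycles. The map $\rho:\St(1)\to\St(0)$ folds the parabola onto the ray, which
accounts for the two terms in (MBS2).
\end{ex}

\paragraph{Two compositions.} We first compose the two functors directly, and
then with a transposition in between.

\begin{prop}\label{prop:counit}
There is a natural quasi-isomorphism $\varepsilon:\EE\GG(E)\to E$.
\end{prop}

\pf Let $E\in\MD$. The complex $\EE\GG(E)(\bm)$ has one summand $E(\bl)$ for each
chain $\bm\leq'\bn\leq'\bl$, in degree $a(\bn)-a(\bl)\leq0$. We write the
elements of this summand as $e\langle\bn,\bl\rangle$. Then
\[
d\bigl(e\langle\bn,\bl\rangle\bigr)
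=\sum_{\bq\in[\bn,\bl]}[\bq:\bn]\,e\langle\bq,\bl\rangle
+(-1)^{a(\bn)}\sum_{\bq\in[\bn,\bl]}[\bl:\bq]\,
(\partial'_{\bl,\bq}e)\langle\bn,\bq\rangle.
\]
Put $c_k=(-1)^{k(k+1)/2}$. Let $\varepsilon$ vanish in negative degrees, and in
degree $0$ let
\[
\varepsilon\bigl(e\langle\bn,\bn\rangle\bigr)=c_{a(\bn)}\,\partial'_{\bn,\bm}e.
\]
This is a chain map, since for $a(\bn)=k$ and $a(\bl)=k+1$ we have
\[
\varepsilon d\bigl(e\langle\bn,\bl\rangle\bigr)
=[\bl:\bn]\,\bigl(c_{k+1}+(-1)^kc_k\bigr)\,\partial'_{\bl,\bm}e=0.
\]
It commutes with $\partial'$ by (MBS1). The map $\partial''_{\tm,\bm}$ takes
$e\langle\bn,\bn\rangle$ to
$\sum_{\rho\tn=\bn}(\partial''_{\tn,\bn}e)\langle\tn,\tn\rangle$, so the
equality $\partial''\varepsilon=\varepsilon\partial''$ is exactly (MBS2).

The summand $\langle\bm,\bm\rangle$ is a subcomplex which $\varepsilon$ maps
isomorphically onto $E(\bm)$. It remains to see that the quotient by it is
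acyclic. Filter the quotient by $a(\bl)$. On the associated graded complex only
the first sum in $d$ survives. We get the direct sum, over $\bl>'\bm$, of
$E(\bl)$ tensored with the incidence complex of the interval $[\bm,\bl]$. By
(R1), the latter is the augmented cochain complex of a nonempty simplex, up to a
shift and the signs of basis vectors. So it is acyclic. \qed

\begin{prop}\label{prop:regroup}
There is a natural isomorphism $F^\tau\simeq\GG(\EE(F)^\tau)$.
\end{prop}

\pf Let $F\in\Rep(\Xi)$. Orient the cell $U_{W(C,D)}$ as the product
$C\times D$, and represent $F^\tau=\DD(\tau^*F)$ by the complex of Proposition
\ref{prop:cellular}(c). We show that the two complexes are then equal. By the
unique factorization of inequalities,
\[
\GG(\EE(F)^\tau)(\bm)
=\bigoplus_{\bn\geq'\bm}\EE(F)(\bn^\tau)^*
=\bigoplus_{\bm\leq'\bn\leq''\bl}F(\bl^\tau)^*
=\bigoplus_{\bl\geq\bm}F(\bl^\tau)^*.
\]
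Consider one summand, and write $\bm=W(A,B)$, $\bn=W(C,B)$, $\bl=W(C,D)$ with
$A\leq C$ and $B\leq D$. Its degree is $-\dim C-\dim D=-\dim U_\bl$. The
differential of $\GG$, built from the transposes of the $\partial''$ of $\EE(F)$,
maps it to the summands $W(C',D)$, $A\leq C'\leq C$, by $[C:C']\gamma^*$. The
transposed differential of $\EE$, with its sign, maps it to the summands
$W(C,D')$, $B\leq D'\leq D$, by $(-1)^{\dim C}[D:D']\gamma^*$. These
coefficients are the incidence numbers of the product cell $C\times D$. Finally,
the generalization maps are built from the transposes of the inclusions
$\partial'$ of $\EE(F)$, so they are the projections. \qed

\begin{cor}\label{cor:derived}
The functors $\GG$ and $\EE$ are mutually quasi-inverse equivalences between
$D^b(\MD)$ and $D^b\Rep(\Xi)$. Moreover, $\GG(E)^\tau\simeq\GG(E^\tau)$ and
$\EE(F^\tau)\simeq\EE(F)^\tau$ naturally.
\end{cor}

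\pf Proposition \ref{prop:counit} says that $\EE$ is a left quasi-inverse of
$\GG$. Proposition \ref{prop:regroup} gives
$F\simeq(F^\tau)^\tau\simeq\GG(\EE(F^\tau)^\tau)$, so $\GG$ also has a right
quasi-inverse. Hence it is an equivalence, with quasi-inverse $\EE$. To get the
two isomorphisms, put $F=\GG(E)$ in Proposition \ref{prop:regroup}, or apply
$\EE$ to it. \qed


\section{Constructibility and perversity}\label{sec:perverse}

\paragraph{Anodyne maps and convexity.} Call a complex of mixed diagrams, or of
cellular sheaves, {\em smooth} if its structure maps attached to anodyne
inequalities are quasi-isomorphisms. For mixed diagrams this means that all
cohomology objects lie in $\MBS$. For sheaves it means
$\Sc^{(0)}$-constructibility, by Proposition \ref{prop:cellular}(a) applied to
each stratum.

The complexes \eqref{eq:E} and the inclusions between them involve only
horizontal maps. So they are defined for any representation of the poset
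$(\Xi,\leq')$.

\begin{lem}\label{lem:convex}
Let $F$ be a representation of $(\Xi,\leq')$ which takes anodyne inequalities to
isomorphisms. If $\bm\leq'\tm$ is anodyne, then the inclusion
$\EE(F)(\tm)\subset\EE(F)(\bm)$ is a quasi-isomorphism.
\end{lem}

\pf Write $\bm=W(A,B)$ and $\tm=W(\tilde A,B)$ with $A\leq\tilde A$. By Lemma
\ref{lem:strata}(b), we have one arrangement
$\Hc_0=\Hc_{A,B}=\Hc_{\tilde A,B}$ and one reflection group
$W_0=W_{A,B}=W_{\tilde A,B}$. Let $Q\subset\hen_\RR$ be a closed chamber of
$W_0$. By (R1), it contains exactly one face from each $W_0$-orbit in $\Cc$. So
Lemma \ref{lem:local}(b) identifies $\St(\bm)$ and $\St(\tm)$ with the sets of
faces lying in $O_A\cap Q$ and in $O_{\tilde A}\cap Q$. As $Q$ is closed, the
orders and the incidence numbers match as well. Our inclusion thus becomes
\[
C^\bullet_c(O_{\tilde A}\cap Q,\Nc)\subset C^\bullet_c(O_A\cap Q,\Nc),
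\]
where $\Nc$ is the cellular sheaf $C\mapsto F(W(C,B))$ on $\hen_\RR$.

Filter both sides by the dimension of the face of $\Hc_0$ which contains $C$.
The associated graded map is the direct sum, over the faces $\Phi\subset Q$ of
$\Hc_0$, of the inclusions
\begin{equation}\label{eq:graded}
C^\bullet_c(O_{\tilde A}\cap\Phi,\Nc)\subset C^\bullet_c(O_A\cap\Phi,\Nc).
\end{equation}
For $C\subset O_A\cap\Phi$ the set $\Hc_{C,B}=\{H\in\Hc_0\mid H\supset\Phi\}$
does not depend on $C$. By Lemma \ref{lem:strata}(b), $\Nc$ is therefore locally
constant, hence constant, on the convex set $O_A\cap\Phi$. Next, $\tilde A$ lies
in all the mirrors from $\Hc_0$, so it lies in $\overline\Phi$, and its open
neighborhood $O_{\tilde A}$ meets $\Phi$. Thus
$O_{\tilde A}\cap\Phi\subset O_A\cap\Phi$ are nonempty open convex subsets of
the linear span of $\Phi$. Such an inclusion induces an isomorphism on
$H^\bullet_c$ with constant coefficients. By Proposition
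\ref{prop:cellular}(b), each map \eqref{eq:graded} is a quasi-isomorphism. \qed

\begin{prop}\label{prop:smooth}
The functors $\GG$ and $\EE$ take smooth complexes to smooth complexes.
\end{prop}

\pf Smoothness is stable under shifts and cones, and a smooth complex is an
iterated extension of its shifted cohomology objects, which are smooth. So it
suffices to treat a smooth $E\in\MD$ and a smooth $F\in\Rep(\Xi)$. By Lemma
\ref{lem:strata}(b), we may consider vertical and horizontal inequalities
separately.

Let $\bm\leq''\tm$ be anodyne. By Lemma \ref{lem:strata}(c), the map $\gamma$ of
$\GG(E)$ and the map $\partial''$ of $\EE(F)$ are direct sums of isomorphisms.

Let $\bm\leq'\tm$ be anodyne. For $\EE(F)$ we apply Lemma \ref{lem:convex}. The
projection $\GG(E)(\bm)\to\GG(E)(\tm)$ is the transpose of the inclusion in the
same lemma, taken for the representation $(E(\bn)^*,(\partial')^*)$ of
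$(\Xi,\leq')$. \qed

\paragraph{Counting degrees: proof of Theorem \ref{thm:main}(a).}
Let $E\in\MBS$. By Proposition \ref{prop:smooth}, the cohomology sheaves of
$\GG(E)$ are locally constant on the strata. The complex $\GG(E)(\bm)$ lies in
degrees $\leq-a(\bm)$. Each stratum is connected and, by Lemma
\ref{lem:strata}(a), contains a cell with $a(\bm)=s(\bm)$. So $\GG(E)$ satisfies
\eqref{eq:support}. The same applies to $\GG(E)^\tau\simeq\GG(E^\tau)$. Hence
$\GG(E)$ is perverse.

\vskip .2cm

Conversely, let $F\in\Perv(\hW)$. Then $\EE(F)$ is an iterated extension of the
complexes $\EE(H^q(F))[-q]$. These consist of the spaces $H^q(F)(\bn)$, placed in
degrees $q+a(\bn)$. If such a space is nonzero, then Lemma \ref{lem:strata}(a)
and \eqref{eq:support} give
\[
q+a(\bn)\leq q+s(\bn)\leq0.
\]
So $\EE(F)$ has no cohomology in positive degrees. The same applies to
$\EE(F^\tau)\simeq\EE(F)^\tau$, so $\EE(F)$ has no cohomology in negative degrees
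either. Hence $\EE(F)\simeq H^0\EE(F)$, and this diagram lies in $\MBS$ by
Proposition \ref{prop:smooth}.

\vskip .2cm

The equivalences of Corollary \ref{cor:derived} therefore restrict to the full
subcategories $\MBS\subset D^b(\MD)$ and $\Perv(\hW)\subset D^b\Rep(\Xi)$. The
compatibility with duality is part of that corollary. \qed

\begin{rem}
Corollary \ref{cor:derived} and Proposition \ref{prop:smooth} also describe the
whole $\Sc^{(0)}$-constructible derived category of $X$. It is equivalent to the
full subcategory of $D^b(\MD)$ formed by complexes with cohomology in $\MBS$.
\end{rem}

\paragraph{The open stratum: proof of Theorem \ref{thm:main}(b).}
The complex $\GG(E)$ lies in degrees $\geq-r$. So by \eqref{eq:support} its
restriction to $X^\reg$ is $\Lc[r]$, where $\Lc$ is the kernel of $d$ in degree
$-r$. Orient $\hen_\RR$. For a chamber $C$ let $\eta(C)=\pm1$ compare this
orientation with the one chosen for $C$. Since the latter choice is
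$W$-invariant, $\eta(wC)=\sgn(w)\eta(C)$.

Let $iA+B\subset\hen^\reg$ and $\bm=W(A,B)$. Then $W_{A,B}$ is trivial, so
$\St(\bm)=\{C\geq A\}$. The isomorphisms $\partial'_{W(C,B),\bm}$ identify
$\GG(E)(\bm)$ with $E(\bm)\otimes C^\bullet_c(O_A,\kk)^*$. As $O_A$ is open and
convex, the cycles of degree $-r$ in the second factor are the multiples of the
fundamental cycle $\sum\eta(C)\,C$, the sum being over the chambers $C\geq A$.
We obtain an isomorphism
\[
\iota_{A,B}:E(\bm)\lra\Lc(\bm),\qquad
(\iota_{A,B}\,e)_{W(C,B)}=\eta(C)\,(\partial'_{W(C,B),\bm})^{-1}e.
\]
These isomorphisms commute with generalization along
$(A,B)\leq(\tilde A,\tilde B)$. Indeed, for a chamber $C\geq\tilde A$, the
$C$-component of either composite is $\eta(C)$ times the generalization map of
$\Lc_E$ from $\bm$ to $W(C,\tilde B)$. So they define an isomorphism
$\iota:p^*\Lc_E\to p^*\Lc$ on $\hen^\reg$. Finally,
$\iota_{wA,wB}=\sgn(w)\,\iota_{A,B}$. This means that $\iota$ descends along the
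Galois covering $\hen^\reg\to X^\reg$ to an isomorphism
$\Lc_E\otimes\Lc_\sgn\to\Lc$. \qed


\appendix

\section{Cellular sheaves}

A {\em quasi-regular cellular space} $Y$ is the complement of a closed subcomplex
in a finite regular CW-complex. A locally closed union of cells of $Y$ is again
such a space. Let $\Sigma$ be the set of cells of $Y$, ordered by inclusion of
closures. Orient the cells, and let $[\lambda:\sigma]$ be the incidence numbers.
We denote by $\Rep(\Sigma)$ the category of covariant functors from $\Sigma$ to
finite-dimensional $\kk$-vector spaces.

A sheaf $F$ on $Y$ is {\em cellular} if it is constant of finite rank on each
cell. Its stalks $F(\sigma)$ and generalization maps
$\gamma_{\sigma,\lambda}:F(\sigma)\to F(\lambda)$, $\sigma\leq\lambda$, form an
object of $\Rep(\Sigma)$. The following facts are standard; see
\cite{shepard,curry} and, for the quasi-regular setting,
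\cite[\S 1D, Props.~1.8 and 1.11]{KS-arr}.

\begin{prop}\label{prop:cellular}
\begin{enumerate}
\item[(a)] The category of cellular sheaves is equivalent to $\Rep(\Sigma)$, and
local systems correspond to representations with all $\gamma$ invertible. The
induced functor identifies $D^b\Rep(\Sigma)$ with the full subcategory of the
bounded derived category of sheaves on $Y$ formed by complexes with cellular
cohomology.

\item[(b)] For a cellular sheaf $F$, the cohomology $H^\bullet_c(Y,F)$ is
computed by the complex
\[
C^\bullet_c(Y,F)=\bigoplus_{\sigma\in\Sigma}F(\sigma)[-\dim\sigma],
\]
whose differential has matrix elements $[\lambda:\sigma]\gamma_{\sigma,\lambda}$.
Extension by zero from an open union of cells is induced by the inclusion of the
corresponding summands.

\item[(c)] Verdier duality $\DD$ preserves the subcategory in (a) and satisfies
$\DD\DD\simeq\Id$ on it. It is naturally isomorphic there to the extension to
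complexes of the functor given by
\[
(\DD F)(\sigma)=\bigoplus_{\lambda\geq\sigma}F(\lambda)^*[\dim\lambda].
\]
Here the differential has matrix elements $[\lambda:\mu]\gamma_{\mu,\lambda}^*$,
and the generalization maps are the projections.
\end{enumerate}
\end{prop}

Let us recall why the formula in (c) is natural in $F$. The dualizing complex of
$Y$ is $\bigoplus_\lambda\kk_{\overline\lambda}[\dim\lambda]$, with the boundary
differential. The sheaf $\kk_{\overline\lambda}$ is the derived direct image of
the constant sheaf on $\lambda$. So, for a cellular sheaf $F$, adjunction gives
$R\mathcal{H}om(F,\kk_{\overline\lambda})=F(\lambda)^*\otimes\kk_{\overline\lambda}$,
with no higher cohomology. Hence $\DD F$ is the underived $\mathcal{H}om$ from
$F$ to this fixed complex.


\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{bourbaki} N. Bourbaki. Lie Groups and Lie Algebras, Chapters 4--6.
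Springer-Verlag, 2008.

\bibitem{curry} J. Curry. Dualities between cellular sheaves and cosheaves.
{\em J. Pure Appl. Algebra} {\bf 222} (2018) 966--993. arXiv:1607.06942.

\bibitem{DHST} T. Dyckerhoff, T. Heine, S. Schneider, K. Tolmachov. Lax descent
and foliated Verdier duality. arXiv:2610.29977.

\bibitem{FKS} M. Finkelberg, M. Kapranov, V. Schechtman. Fourier transform on
hyperplane arrangements. arXiv:1712.07432.

\bibitem{humphreys} J. E. Humphreys. Reflection Groups and Coxeter Groups.
Cambridge Univ. Press, 1990.

\bibitem{KS-arr} M. Kapranov, V. Schechtman. Perverse sheaves over real
hyperplane arrangements. {\em Ann. Math.} {\bf 183} (2016) 619--679.

\bibitem{KS-arr-II} M. Kapranov, V. Schechtman. Perverse sheaves over real
hyperplane arrangements II. arXiv:1910.01677.

\bibitem{KS-bruhat} M. Kapranov, V. Schechtman. Parabolic induction and perverse
sheaves on $\hW$. arXiv:2006.04285.

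\bibitem{petersen} T. K. Petersen. A two-sided analogue of the Coxeter complex.
{\em Electron. J. Combin.} {\bf 25} (2018) \#P4.64.

\bibitem{shepard} A. Shepard. A Cellular Description of the Derived Category of a
Stratified Space. Ph.D. thesis, Brown University, 1985.

\end{thebibliography}
\end{document}
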